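\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\def\ep{\varepsilon}
\def\Ga{\Gamma}
\def\ka{\kappa}
\def\p{\partial}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\A{\mathcal A}
\def\SS{\mathbb S}
\def\HH{\mathbb H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Nonnegative prescribed $k$-th mean curvature]
{Optimal regularity of starshaped hypersurfaces with nonnegative prescribed
$k$-th mean curvature in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(u,\rho)\in\SS^n\times[0,\infty)$ be polar coordinates about a point $o$
of the hyperbolic space $\HH^{n+1}$. We identify a unit tangent vector with its
Euclidean direction $\nu\in\SS^n$ in the Poincar\'e ball centred at $o$. Along a
ray from $o$, keeping $\nu$ fixed is parallel transport. A positive function
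$z$ on $\SS^n$ defines a starshaped hypersurface $\M=\{(u,z(u))\}$, with outer
normal $\nu$ and principal curvatures $\ka=(\ka_1,\dots,\ka_n)$. Its $k$-th mean
curvature is $H_k=\binom nk^{-1}\sigma_k(\ka)$, where $\sigma_k$ is the $k$-th
elementary symmetric function. We call $z$ admissible if $\ka$ lies in
$\Ga_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

Let $\overline\Omega=\{R_1\le\rho\le R_2\}$ with $0<R_1<R_2$. We study
\begin{equation}\label{eq}
H_k(\ka)=\psi(u,z(u),\nu),\qquad R_1\le z\le R_2,
\end{equation}
where $\psi\ge0$ is a function on $\overline\Omega\times\SS^n$ such that
\begin{gather}
\psi(u,R_1,u)\ge\coth^kR_1,\qquad \psi(u,R_2,u)\le\coth^kR_2,\label{bar}\\
\Psi:=\psi\,\sinh^k\rho\quad\mbox{is nonincreasing in }\rho.\label{mon}
\end{gather}
Jin and Li \cite{JL} obtained a smooth admissible solution when $\psi$ is
smooth, positive and independent of $\nu$. Here $\psi$ may vanish and need have
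only one derivative, and we determine how regular the solution is.

Solutions are understood in the viscosity sense. A continuous $z$ is a solution
if every $C^2$ radial graph touching $\M$ from inside has
$\ka\in\overline\Ga_k$ and $H_k\ge\psi$ at the point of contact, and every one
touching from outside with $\ka\in\Ga_k$ has $H_k\le\psi$ there. We take
$k\ge2$, since for $k=1$ the equation is quasilinear and does not degenerate.

\begin{Theorem}\label{t1}
Let $2\le k\le n$ and let $\psi\ge0$ satisfy \eqref{bar} and \eqref{mon}.
Suppose that $\psi^{1/q}$ is Lipschitz for some $q\ge k$. Then \eqref{eq} has
exactly one solution $z$, and $z$ is Lipschitz. Suppose also that
\begin{equation}\label{nu}
|\p_\nu\psi|\le K\psi\quad\mbox{a.e. for some constant }K,
\end{equation}
as is automatic if $\psi$ is independent of $\nu$ or positive. Then
$$
z\in\begin{cases}
C^{1,(q-k+2)/k}(\SS^n)&\mbox{if }q<2k-2,\\
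C^{1,\alpha}(\SS^n)\mbox{ for all }\alpha<1&\mbox{if }q=2k-2,\\
C^{1,1}(\SS^n)&\mbox{if }q>2k-2.
\end{cases}
$$
If $\psi$ is smooth and positive, then $z$ is smooth and admissible.
\end{Theorem}

The hypotheses and the exponents are sharp.

\begin{Theorem}\label{t2}
Let $2\le k\le n$. There are $R_1,R_2$ and $\psi\ge0$ satisfying \eqref{bar}
and \eqref{mon} with each of the following properties. Except in {\rm(b)},
$\psi$ is independent of $\nu$.
\begin{itemize}
\item[(a)] Given $k\le q<2k-2$ and $\beta>(q-k+2)/k$, the function $\psi^{1/q}$
is Lipschitz and $z\notin C^{1,\beta}$. Given $k\ge3$ and $q=2k-2$, the function
$\psi^{1/q}$ is Lipschitz and $z\notin C^{1,1}$.
\item[(b)] Given $k\ge3$, all positive powers of $\psi$ are smooth and
$z\notin C^1$.
\item[(c)] Given $0<q<k<n$, the function $\psi^{1/q}$ is Lipschitz and
\eqref{eq} has no Lipschitz solution.
\item[(d)] Given $k\ge3$ and $n\ge n_0(k)$, the function $\psi$ is smooth and
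\eqref{eq} has no Lipschitz solution.
\end{itemize}
\end{Theorem}

Thus for $3\le k<n$ and $\psi=\psi(u,\rho)$, the weakest assumption in this
scale that gives a Lipschitz radial graph, namely $q=k$, already gives a
$C^{1,2/k}$ hypersurface. By (d), the word ``positive'' cannot simply be
replaced by ``nonnegative'' in the theorem of Jin and Li. We do not decide
whether $z\in C^{1,1}$ when $k=q=2$, whether \eqref{nu} is needed when $k=2$,
or what the least $n_0(k)$ is.

For smooth positive $\psi(u,\rho)$, the Euclidean problem was solved by
Caffarelli, Nirenberg and Spruck \cite{CNS}, and the spherical one in
\cite{BLO,LO}. Uniqueness in $\HH^{n+1}$ was studied by Barbosa, Lira and
Oliker \cite{BLO2}, whose conformal dilations we use. For right-hand sides
depending on $\nu$, curvature estimates were proved in \cite{GRW,SX} for $k=2$,
in \cite{Lu} for semiconvex hypersurfaces of $\HH^{n+1}$, and recently by Yan
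\cite{Yan} and Yang \cite{Yang} in Euclidean space for $2k\ge n$. Ren, Wang and
Yin \cite{RWY} treat Hessian equations for all $k$. These estimates use two
derivatives of $\psi$ and a positive lower bound for it.

For degenerate equations, the standard condition for $C^{1,1}$ regularity is
$\psi^{1/(k-1)}\in C^{1,1}$. It goes back to Guan \cite{G} and Guan and Li
\cite{GL}; see \cite{JW,JWYY} for the Dirichlet problem for curvature
equations. In our scale it lies at the borderline $q=2k-2$, where we assume
less and conclude less. The examples in (a) are modelled on those of Wang
\cite{W} and of Dinew, Pli\'s and Zhang \cite{DPZ}.

The main work is an estimate that differentiates $\psi$ only once. We start
from the two-point function of Andrews \cite{A}, with the reflection argument
of \cite{ALM} and the gradient term of Brendle \cite{B}, and use a weight of
the type in \cite{SUW,JL}. We place the second point on a dilate of $\M$ and
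let the dilation vary. This keeps the cancellations of \cite{ALM} exact and
produces a gain like that of Ishii and Lions \cite{IL}.

\section{Some basic formulae}

Put $v=\log\tanh(\rho/2)$, so that the metric is $\sinh^2\rho$ times the
product metric of $\mathbb R\times\SS^n$. Regard $\M$ as the graph of a
function $v(u)$, and let $\omega=(1+|\nabla'v|^2)^{1/2}$, where $\nabla'$ is
the connection of $\SS^n$. Then $\nu=(u-\nabla'v)/\omega$, and the numbers
$\ka_i\sinh\rho$ are the eigenvalues of
$$
\A[v]=\omega^{-1}\big(\cosh\rho\,I-\Sigma\,\nabla'^2v\,\Sigma\big),\qquad
\Sigma=(I+\nabla'v\otimes\nabla'v)^{-1/2}.
$$
Equation \eqref{eq} reads $H_k(\A[v])=\Psi$. The dilation
$\Phi_c:v\mapsto v+c$, which is the flow of $V=\sinh\rho\,\p_\rho$, preserves
$\nu$. If it moves $\rho$ to $\rho_c$, then
\begin{equation}\label{dil}
\A[v+c]=\A[v]+\omega^{-1}(\cosh\rho_c-\cosh\rho)\,I .
\end{equation}

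We also view $\HH^{n+1}$ as the hyperboloid $\ip XX=-1$ in Minkowski space. Let
$B$ be the second fundamental form of $\M$, let $e_i$ be an orthonormal frame,
and let $^T$ denote projection onto $T_X\M$. The Gauss, Weingarten and Codazzi
equations give
\begin{equation}\label{GW}
\begin{gathered}
\nabla_{ij}X=-B_{ij}\nu+\delta_{ij}X,\qquad\nabla_i\nu=B_{ij}e_j,\\
\nabla_{ij}\nu=\nabla_lB_{ij}\,e_l-(B^2)_{ij}\nu+B_{ij}X .
\end{gathered}
\end{equation}
Let $\eta=\cosh\rho=-\ip oX$ and $\tau=\ip V\nu=-\ip o\nu=\omega^{-1}\sinh\rho$.
In a principal frame with $\ka_1\ge\dots\ge\ka_n$, write
$$
f=\sigma_k(\ka),\qquad F_i=\frac{\p\sigma_k}{\p\ka_i},\qquad
\T=\sum F_i,\qquad Q=\sum F_i\ka_i^2 .
$$
It follows from \eqref{GW} that $\nabla\eta=V^T$, $\nabla\tau=BV^T$, and
\begin{equation}\label{L}
\sum F_i\nabla_{ii}\eta=\eta\T-k\tau f,\qquad
\sum F_i\nabla_{ii}\tau=\ip{V^T}{\nabla f}+k\eta f-\tau Q .
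\end{equation}

\begin{Lemma}\label{alg}
For $\ka\in\Ga_k$ the following hold, with $c,C>0$ depending only on $n$.
\begin{itemize}
\item[(i)] $0<F_1\le\dots\le F_n$ and $|\ka|\le C\ka_1$. If $\ka_i\le0$, then
$F_i\ge c\T$.
\item[(ii)] $\T\ge cf^{1-1/k}$ and $\T\ge c\,\ka_1^{1/(k-1)}f^{1-1/(k-1)}$.
\item[(iii)] $\sum F_iA_{ii}\ge kf^{1-1/k}\sigma_k(A)^{1/k}$ for symmetric
matrices $A\in\overline\Ga_k$.
\item[(iv)] If $\ka_i\ge Cf^{1/k}$, then $\ka_iF_i\ge f/2$.
\item[(v)] Let $\bar F$ be a symmetric matrix of trace one whose inner product
with every $A\in\overline\Ga_k$ is nonnegative. If $\bar B\in\overline\Ga_k$
and $\bar F\cdot\bar B=\bar F(e,e)=0$ for a unit vector $e$, then $\bar B\ge0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) is elementary, (ii) consists of Newton--Maclaurin inequalities, and
(iii) is G\aa rding's inequality. Let $(\ka|i)$ denote $\ka$ with $\ka_i$
deleted. Then $f=\ka_iF_i+\sigma_k(\ka|i)\le\ka_iF_i+CF_i^{k/(k-1)}$. If
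$\ka_iF_i<f/2$, this gives $F_i\ge cf^{1-1/k}$ and so $\ka_i\le Cf^{1/k}$. This
proves (iv).

In (v) we may assume $k<n$. For $r\ge0$ the matrix $\bar B+re\otimes e$ is not
in $\Ga_k$, since otherwise subtracting $\ep I$ would give an element of
$\Ga_k$ pairing negatively with $\bar F$. Hence
$\sigma_k(\bar B+re\otimes e)=0$ for all $r\ge0$. For the eigenvalues $\lambda$
of $\bar B$, this gives $\sigma_{k-1}(\lambda|j)=\sigma_k(\lambda|j)=0$ for some
$j$. A real-rooted polynomial with two consecutive zero coefficients has all
later coefficients zero. So $\lambda$ has at most $k-1$ nonzero entries. All
its elementary symmetric functions are then nonnegative, and $\lambda\ge0$.
\end{proof}

\section{$C^{1,\alpha}$-estimates}

\begin{Theorem}\label{t3}
Let $q\ge k\ge2$. Let $\psi$ be smooth and positive, satisfy \eqref{mon}, and
have $\|\psi^{1/q}\|_{C^1}\le K$. Then every smooth admissible solution of
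\eqref{eq} satisfies $\|z\|_{C^1}\le C$. If \eqref{nu} holds, then
$\|z\|_{C^{1,\alpha}}\le C$ whenever $0<\alpha<1$ and $k\alpha\le q-k+2$, and
$\|z\|_{C^2}\le C$ whenever $q>2k-2$. The constant depends only on
$n,k,q,\alpha,K,R_1,R_2$.
\end{Theorem}

In this section $c$ and $C$ depend only on these data. We regard
$f=\binom nk\psi$ as a function on the unit tangent bundle, with horizontal and
vertical derivatives $D_Xf$ and $D_\nu f$. Along $\M$,
$$
\ip\xi{\nabla f}=D_Xf(\xi)+D_\nu f(B\xi),\qquad
|D_Xf|+|D_\nu f|\le Cf^{1-1/q}\le C\T .
$$

\subsection*{The gradient estimate}
Consider a maximum point of $-\log\tau-A\eta$, with $A\ge1$. There
$BV^T=-A\tau V^T$, so $\sum F_iV_i^2\ge c\T|V^T|^2$ by Lemma \ref{alg}(i).
Condition \eqref{mon} says that $D_Xf(V)+k\eta f\le0$. Hence
$$
\ip{V^T}{\nabla f}+k\eta f\le-\tau D_Xf(\nu)-A\tau D_\nu f(V^T)\le CA\tau\T .
$$
By \eqref{L}, $0\ge cA^2\T|V^T|^2-CA\T$. For large $A$ this bounds
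$\tau^2=\sinh^2\rho-|V^T|^2$ from below at the maximum point. Therefore
$\tau\ge2a$ on $\M$ for a controlled $a>0$, which is the $C^1$ bound.

\subsection*{The two-point function}
From now on we assume \eqref{nu}. Define a function $t$ by $t=c$ on
$\Phi_c\M$, and fix $t_0\le1$ so that $\{0\le t\le t_0\}$ lies in a controlled
ball. Let $\nu_Y$, $B^Y$ and $\tau_Y$ be the normal, second fundamental form and
support function of the level set of $t$ through $Y$. In this region
$c\le\tau_Y\le C$, and $B^Y\in\Ga_k$ by \eqref{dil}. Since $Vt=1$ and the
covariant derivative of $V$ is $\eta I$, we have $\nabla t=\nu_Y/\tau_Y$ and
\begin{equation}\label{t}
\nabla^2t(W,W)=\frac{B^Y(\overline W,\overline W)}{\tau_Y}-\eta(Y)(Wt)^2,\qquad
\overline W=W-(Wt)V .
\end{equation}
For $X\in\M$ and $0<t(Y)\le t_0$ put
$$
h=-\ip Y{\nu(X)},\quad s=-\ip XY-1,\quad d=\sqrt s,\quad
\mu=\frac hs,\quad\theta=\frac hd .
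$$
Here $d$ is comparable to the distance from $X$ to $Y$. Also $\mu=\theta/d$,
$\theta^2=\mu h$, and
\begin{equation}\label{Y}
Y-X=sX-h\nu+Y^T,\qquad|Y^T|^2=s(2+s-\theta^2).
\end{equation}
Thus $|\theta|\le C$. Since $t\le Cd$, we get $t\mu\le C$. For each fixed $\M$,
an interior ball condition gives $\sup\mu<\infty$.

On the set where $h>0$, consider
$$
Z(X,Y)=\log\mu+G(t(Y))+\phi(X),\qquad\phi=-\log(\tau-a)+2\eta,
$$
where $G$ is smooth, $G'>0$ and $G(0+)=-\infty$. Then $Z$ attains its maximum.
We work at a maximum point and assume that $\mu\ge\mu_0$ there, for a large
controlled $\mu_0$. Then $d$ is small and $t<t_0$.

For a tangent vector $E=(\xi,W)$ of $\M\times\HH^{n+1}$, let $\dot s$ and
$\dot m$ be the derivatives of $s$ and $\log\mu$ along $E$. Differentiating
$h=\mu s$ with the help of \eqref{GW}, we find
\begin{gather}
\dot s=-\ip\xi Y-\ip XW,\qquad
h\dot m=-\ip Y{(B-\mu)\xi}-\ip W{\nu+\mu(Y-X)},\label{d1}\\
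\begin{aligned}
h\nabla^2\log\mu(E,E)={}&-(\nabla_{Y^T}B)(\xi,\xi)-h|B\xi|^2
+(1+s+\theta^2)B(\xi,\xi)\\
&-(\mu+h)|\xi|^2-2\ip W{(B-\mu)\xi}-\mu|W|^2\\
&-2\mu\dot s\dot m-h\dot m^2 .
\end{aligned}\label{d2}
\end{gather}
The reflection $R$ in the hyperplane $(Y-X)^\perp$ sends $X$ to $Y$ and $\nu$
to $\nu+\mu(Y-X)$. Hence the vanishing of the gradient of $Z$ means that
\begin{equation}\label{crit}
\nu_Y=\nu+\mu(Y-X),\qquad hG'=\tau_Y,\qquad h\phi_i=(\ka_i-\mu)Y_i .
\end{equation}
With $\zeta=Y^T+hV^T/(\tau-a)$, the last equation becomes
\begin{equation}\label{zeta}
B\zeta=\mu Y^T+2hV^T .
\end{equation}
By \eqref{Y} and \eqref{crit}, $\nu+\nu_Y=O(d+|Y^T|/d)$. On the other hand
$-\ip o{\nu+\nu_Y}=\tau+\tau_Y\ge c$. This and \eqref{zeta} give
\begin{equation}\label{low}
|Y^T|\ge cd,\qquad\ka_1\ge c\mu .
\end{equation}
The vectors $e_i'=Re_i=e_i-Y_i(Y-X)/s$ form an orthonormal frame of the level
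set at $Y$. Put $E_i=(e_i,e_i')$ and
$$
N_i=-h\nabla^2Z(E_i,E_i)\ge0,\qquad N_i'=N_i+\frac{2Y_i^2}s(\mu-\ka_i),\qquad
J=\sum F_iB^Y(e_i',e_i').
$$

\begin{Lemma}\label{basic}
We have $N_i'\ge0$. With $\mathcal E=\theta f+d\,f^{1-1/q}$,
\begin{gather}
\tfrac14\sum F_iN_i'+c\,h(Q+\T)+J\le kf+C\mathcal E,\label{b1}\\
J\ge\max\{0,\,kf-C\mathcal E\}.\label{b2}
\end{gather}
Moreover, for $0<\ep\le1$,
\begin{equation}\label{b3}
d\,f^{1-1/q}\le\ep f+
C\Big(\frac{d^{\,q-k+2}}{\ep^{\,q-k+1}\theta^k}\Big)^{\frac1{k-1}}h\T .
\end{equation}
\end{Lemma}

\begin{proof}
Along $E_i$ we have $\dot s=-2Y_i$ and $\dot m=-\phi_i$. Also
$\ip{e_i'}{e_i}=1-Y_i^2/s$. So \eqref{t}, \eqref{d2} and \eqref{crit} give
\begin{equation}\label{N}
N_i'=\nabla_{Y^T}B_{ii}+h(\ka_i^2+1)+(1-s-\theta^2)\ka_i
-h(\nabla_{ii}\phi-\phi_i^2)-B^Y(e_i',e_i').
\end{equation}
Along $(e_i,-e_i')$ we have $\dot s=0$, and the same computation shows that
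$h\nabla^2Z$ takes the value $-N_i+4(\ka_i-\mu)$. Hence
$N_i\ge4(\ka_i-\mu)$. Since $\theta^2\ge s$, \eqref{Y} gives $Y_i^2\le2s$, and
therefore $N_i'\ge0$.

Multiply \eqref{N} by $F_i$, sum over $i$, and use \eqref{L}:
\begin{align*}
\sum F_iN_i'+\frac{a\,hQ}{\tau-a}+(2\eta-1)h\T+J
\le{}&kf+Chf+\ip\zeta{\nabla f}\\
&+\sum F_i\,h\Big(\phi_i^2-\frac{\tau_i^2}{(\tau-a)^2}\Big).
\end{align*}
If $|\ka_i|\le\mu/2$, then $h\phi_i^2=(\mu-\ka_i)^2Y_i^2/h\le\frac34N_i'$. If
$|\ka_i|>\mu/2$, the last bracket is at most $C(1+|\ka_i|)\le C\ka_i^2/\mu$,
which the term with $Q$ absorbs. Finally $|\zeta|\le Cd$ and
$|B\zeta|\le C\theta$, so $\ip\zeta{\nabla f}\le C\mathcal E$ by \eqref{nu}.
This proves \eqref{b1}.

Let $X'=\Phi_{-t}Y\in\M$, with normal $\nu'$. Its distance from $X$ is at most
$Cd$, and $|\nu'-\nu|\le C\theta$ by \eqref{crit}. By \eqref{dil}, \eqref{nu}
and the Lipschitz bound on $f^{1/q}$,
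$$
\sigma_k(B^Y)^{1/k}\ge e^{-Ct}f(X',\nu')^{1/k}
\ge e^{-C\theta}(f^{1/q}-Cd)_+^{q/k}\ge f^{1/k}-Cf^{1/k-1}\mathcal E .
$$
Lemma \ref{alg}(iii) now gives \eqref{b2}.

Inequality \eqref{b3} is clear if $f^{1/q}\ge d/\ep$. Otherwise
$$
d\,f^{1-1/q}\le(\ep^{k-1-q}d^{\,q})^{1/(k-1)}f^{1-1/(k-1)} .
$$
Now use Lemma \ref{alg}(ii), \eqref{low} and $\mu h^{k-1}=\theta^kd^{k-2}$.
\end{proof}

The next lemma excludes near-corners of $\M$.

\begin{Lemma}\label{flat}
For each $\ep>0$ there is $t_\ep>0$, depending only on $\ep$ and the data, such
that $t\mu\le\ep$ for all $X\in\M$ and all $Y$ with $0<t(Y)\le t_\ep$.
\end{Lemma}

\begin{proof}
Fix $L>0$ and $0<\delta<1/2$. Take $G=\log t+g(\log t)$, where $0\le g\le L$,
$|g'|+|g''|\le\delta$, $g=0$ for $t\ge t_1$, and $g=L$ for
$t\le t_2(L,\delta,t_1)$. Let $C_0$ be a controlled bound for $t\mu e^\phi$. It
suffices to show that $e^Z\le2C_0$ for suitable $\delta$ and $t_1$, because
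then $t\mu\le Ce^{-L}$ for $t\le t_2$.

Suppose that this fails along a sequence of solutions, with $\delta$ fixed and
$t_1\to0$. In this proof the constants may depend on $L$, but not on $\delta$.
At the maximum point, $t<t_1$ and $t\mu\ge c$. By \eqref{crit}, the quantities
$h,t,d,1/\mu$ are comparable and tend to zero. Lemma \ref{basic} gives
\begin{equation}\label{big}
\sum F_iN_i'+d(Q+\T)+J\le Cf .
\end{equation}
By Lemma \ref{alg}(iv), $Q\ge f\ka_1/2$. Hence $\ka_1\le C/d$ and
$F_i\ge F_1\ge cfd$ for all $i$. Then \eqref{big} yields
\begin{equation}\label{Nup}
N_i\le C/d .
\end{equation}

We next show that $B^Y$ is almost nonnegative. Let $F={\rm diag}(F_i)$ and
$e=Y^T/|Y^T|$. From \eqref{zeta}, \eqref{low} and \eqref{big},
$$
F(e,e)\le Cd^2(Q+\T)\le Cd\,\T,\qquad J\le C\T .
$$
Testing $\nabla^2Z\le0$ on $(0,W)$ with $W\perp\nu_Y$ gives $B^Y\le\mu I$, so
$|B^Y|\le C/d$. Lemma \ref{alg}(v) applies to any subsequential limit of
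$F/\T$, $e$ and the matrix $d\,B^Y(e_i',e_j')$. Therefore
\begin{equation}\label{conv}
-o(1)/d\le B^Y\le C/d .
\end{equation}

Now vary $Y$ along the geodesic from $X$, that is, in the direction
$P=(1+s)Y-X$. Along $(0,P)$ we have $\dot m=-1$ and $\dot s=|P|^2=s(2+s)$. Also
$Pt=1/G'$ and $|\overline P|\le Cd$. From \eqref{t} and \eqref{d2}, and their
polarizations,
\begin{align*}
h\nabla^2Z(P,P)&=B^Y(\overline P,\overline P)
+h\Big(1+s+\frac{G''}{G'^2}-\frac{\eta(Y)}{G'}\Big),\\
h\nabla^2Z(E_i,P)&=B^Y(e_i',\overline P)-\mu Y_i .
\end{align*}
The bracket in the first line is $O(\delta+d)$. As $\nabla^2Z\le0$,
\eqref{conv} shows that both $|B^Y(\overline P,\overline P)|$ and
$|h\nabla^2Z(P,P)|$ are at most $(C\delta+o(1))d$. Apply the Cauchy--Schwarz
inequality to $B^Y+o(1)I/d$, and then to $-h\nabla^2Z$ using \eqref{Nup}. This
gives
$$
|B^Y(e_i',\overline P)|+|h\nabla^2Z(E_i,P)|\le C\sqrt\delta+o(1).
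$$
So $\mu|Y_i|\le C\sqrt\delta+o(1)$ for every $i$. For small $\delta$ this
contradicts \eqref{low}.
\end{proof}

When $\theta$ is small, a gain comes from varying the dilation.

\begin{Lemma}\label{small}
There is a controlled $c_0>0$ with the following property. Suppose that at the
maximum point $\mu\ge\mu_0$, $\gamma:=tG'\le1$ and $t|G''|\le G'$. Then
$$
\theta\ge c_0\gamma\qquad\mbox{or}\qquad
d^{\,q-k+2}\ge c_0\gamma^{\,q-k+1}\theta^k .
$$
\end{Lemma}

\begin{proof}
Suppose that both inequalities fail. By \eqref{low} there is an index $i$ with
$|Y_i|\ge cd$. For this index \eqref{zeta} gives $\ka_i=\mu(1+O(\theta))$.
Along $(0,V)$ we have $\dot m=-\tau_Y/h$ and $\dot s=O(d)$. Using \eqref{t},
\eqref{d2} and $h=\tau_Yt/\gamma$, we get
$$
h\nabla^2Z(E_i,V)=-\frac{\tau_YY_i}s\Big(1+\frac{\ka_i}\mu\Big)+O(\mu),\qquad
|h\nabla^2Z(V,V)|\le\frac C{\gamma h}.
$$
Since $\mu=\theta/d$, the first expression has modulus at least $c/d$. By the
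Cauchy--Schwarz inequality, $N_i\ge c\gamma h/d^2=c\gamma\mu$. Thus
$N_i'\ge c\gamma\mu-C\theta\mu$, and Lemma \ref{alg}(iv) gives
$F_iN_i'\ge c\gamma f$ if $c_0$ is small. Lemma \ref{basic}, with
$\ep=c_1\gamma$, now yields
$$
c\gamma f+c\,h\T\le C(c_0+c_1)\gamma f+C\big(c_0c_1^{k-1-q}\big)^{1/(k-1)}h\T .
$$
Choosing $c_1$ small and then $c_0$ small, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We claim that, for all $X$ and $Y$,
\begin{equation}\label{goal}
t^{(1-\alpha)/(1+\alpha)}\mu\le C,
\end{equation}
where $\alpha=1$ is allowed if $q>2k-2$. Let $\Lambda$ be the supremum of the
left-hand side, and suppose that it is large.

{\it Case 1: $\alpha<1$.} Take $G=\gamma\log t$ with
$\gamma=(1-\alpha)/(1+\alpha)$. At the maximum of $Z$ we have
$t^\gamma\mu\ge c\Lambda$. Since $t\mu\le C$, it follows that $t$ is small and
$\mu$ is large. Now $h$ is comparable to $t$, so $\theta^2=\mu h$ is small by
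Lemma \ref{flat}. The second alternative of Lemma \ref{small} must hold, and it
gives $\theta\le Cd^\alpha$. Hence
$$
\Lambda\le C(\theta d)^\gamma\,\theta/d=C(\theta d^{-\alpha})^{1+\gamma}\le C .
$$

{\it Case 2: $\alpha=1$ and $q>2k-2$.} Fix $\ep\in(0,1/3)$ with
$(1-\ep)(q-2k+2)\ge2\ep(q-k+1)$, and take
$$
G=\log\big(1+(\Lambda t)^\ep\big)+\delta\log t .
$$
We choose $\delta\in(0,1/2)$, depending on $\M$, so small that
$\max e^Z\ge c\Lambda$. The conditions of Lemma \ref{small} on $G$ hold. At the
maximum point $\mu(1+(\Lambda t)^\ep)\ge c\Lambda$. With $t\mu\le C$ this gives
$\Lambda t\le C$ and $\mu\ge c\Lambda$. By Lemma \ref{flat}, $\Lambda t$ is then
small. Moreover
$$
\gamma\ge c(\Lambda t)^\ep,\qquad
\theta^2=\mu\tau_Yt/\gamma\le C(\Lambda t)^{1-\ep},
$$
so $\theta/\gamma$ is small. The second alternative of Lemma \ref{small}, with
$d=\theta/\mu$, gives
$\mu^{q-k+2}\le C\theta^{\,q-2k+2}\gamma^{\,k-1-q}\le C$. This proves
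\eqref{goal}.

Let $X,X'\in\M$ be at small distance $r$. Apply \eqref{goal} to $Y=\Phi_tX'$
with $t=r^{1+\alpha}$. This gives $-\ip{X'}{\nu(X)}\le Cr^{1+\alpha}$. In a
chart of $\SS^n$, by the gradient bound, this means that
\begin{equation}\label{one}
v(x')\ge v(x)+Dv(x)\cdot(x'-x)-C|x'-x|^{1+\alpha}.
\end{equation}
It remains to prove the reverse inequality. Let $\ell$ be the tangent affine
function of $v$ at $x_0$. Then $w=v-\ell+Cr^{1+\alpha}$ is nonnegative in
$B_{4r}(x_0)$. Since $\M$ is mean convex, $a^{ij}w_{ij}\le C$ with uniformly
elliptic $a^{ij}$. The weak Harnack inequality \cite[Theorem 4.8]{CC} bounds
the $L^p$ mean of $w$ over $B_{2r}(x_0)$ by $Cr^{1+\alpha}$, for some $p>0$.
For $x\in B_r(x_0)$, \eqref{one} gives $w\ge w(x)-Cr^{1+\alpha}$ on half of
$B_r(x)$. Hence $w(x)\le Cr^{1+\alpha}$. So $|v-\ell|\le Cr^{1+\alpha}$ in
$B_r(x_0)$ for all $x_0$ and all small $r$, which is the required bound.
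\end{proof}

\section{Proof of the main result}

{\it Approximation.} Extend $g=\Psi^{1/q}$ beyond $[R_1,R_2]$ so that it is
constant in $\rho$ on each side. Mollify it at scale $\ep$, by averaging over
translations of $\rho$ and over rotations of $u$ and of $\nu$. Add $\ep$, and
multiply by $e^{-A\ep(\rho-\bar R)}$, where $\bar R=(R_1+R_2)/2$ and $A$ is a
large constant. We obtain smooth positive functions $g_\ep\to g$ with uniformly
bounded gradients. The functions $\psi_\ep=g_\ep^q/\sinh^k\rho$ satisfy
\eqref{mon}, and they satisfy \eqref{bar} with strict inequalities. They satisfy
\eqref{nu} uniformly if $\psi$ does.

{\it Existence.} Fix $\ep$, and consider for $0\le\lambda\le1$ the equations
$$
H_k(\A[v])=\big(\lambda g_\ep+(1-\lambda)\cosh^{k/q}\bar R\big)^q .
$$
For $\lambda=0$ the sphere $z\equiv\bar R$ is a solution. The strict
inequalities \eqref{bar} persist along the path, so no admissible solution in
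$\overline\Omega$ touches $\p\Omega$. By \eqref{dil} and \eqref{mon}, the
linearized operator has the form $-a^{ij}\nabla'_{ij}+b^i\nabla'_i+c$ with
$c>0$, and is therefore invertible.

The right-hand sides are smooth and bounded below. So Theorem \ref{t3}, applied
with $2k$ in place of $q$, gives a $C^2$ bound depending on $\ep$. The
Evans--Krylov theorem and Schauder theory bound all higher derivatives. By the
continuity method there is a smooth admissible solution $z_\ep$ for
$\lambda=1$.

Now apply Theorem \ref{t3} with the given $q$. It bounds $z_\ep$ independently
of $\ep$ in $C^1$, and, under \eqref{nu}, in the spaces listed in
Theorem \ref{t1}. A subsequence converges uniformly to a viscosity solution $z$
with the stated regularity. If $\psi$ is smooth and positive, then
$z\in C^{1,1}$ solves a concave uniformly elliptic equation, and so it is
smooth and admissible \cite{CC}.

{\it Uniqueness.} Let $v$ and $v_\ep$ correspond to an arbitrary solution and
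to $z_\ep$. We use the inequality $H_k(\A+bI)\ge H_k(\A)+b^k$, valid for
$\A\in\overline\Ga_k$ and $b\ge0$. If $m=\max(v-v_\ep)>0$, then $v_\ep+m$
touches $v$ from outside. At the point of contact, \eqref{dil} and \eqref{mon}
give
$$
g_\ep^q(u,z_\ep,\nu)+cm^k\le H_k(\A[v_\ep+m])\le\Psi(u,z_\ep,\nu).
$$
If $m=\max(v_\ep-v)>0$, then $v_\ep-m$ touches $v$ from inside, and likewise
$$
\Psi(u,z_\ep,\nu)+cm^k\le H_k(\A[v_\ep-m])+cm^k\le g_\ep^q(u,z_\ep,\nu).
$$
Hence $v_\ep\to v$ uniformly, so the solution is unique. This proves
Theorem \ref{t1}. \qed

\section{Examples}

We now prove Theorem \ref{t2}. Take $o=(1,0,\dots,0)$, and on $\{X_{n+1}>0\}$
use the projective coordinates
$$
x=(x_1,y)=\frac{(X_1,\dots,X_n)}{X_{n+1}},\qquad
w=\frac{X_0}{X_{n+1}}=\sqrt{1+|x|^2}\,\coth\rho .
$$
Rays from $o$ are the lines $x={\rm const}$. Geodesics are straight lines, so
second fundamental forms are positive multiples of the Euclidean ones. For a
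region $\{w\ge w(x)\}$, the numbers $\ka_i\sinh\rho$ are thus the eigenvalues of
$\mathcal B\,D^2w$, where $\mathcal B$ is a positive definite matrix depending
smoothly on the point and the gradient. The same holds for a region
$\{x_1\ge\Xi(y,w)\}$, and then $\mathcal B={\rm diag}(1,\dots,1,w^2-1)$ where
$x=0$ and $D\Xi=0$.

Call $g\ge0$ {\it tame} if $|D^jg|\le C_{j,\ep}\,g^{1-\ep}$ for all $j$ and all
$\ep>0$. Sums and products of tame functions are tame, and all their positive
powers are smooth. All cutoff functions below are tame. We put
$b(y)=\exp(-|y|^{-10})$.

\subsection*{Closing up a convex piece}
Let $U\ge0$ be convex near $0\in\mathbb R^n$, and smooth with $D^2U>0$ away
from $0$. Assume that $U(0,y)=o(|y|^2)$. The piece $w=2+U(x)$ is given by
$\coth z=W_0(u)$ near the pole. Take a regularized maximum of $W_0$ and
$\frac32+N(1-u_{n+1})$, with $N$ large. This gives a closed convex hypersurface
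$\M$ that agrees with the piece near its point $P$ over $x=0$. Away from $P$ it
is smooth with positive curvatures, because regularized maxima preserve the
inequality $\nabla'^2W+WI>0$.

Put $\Psi_\M=H_k\sinh^kz$ on $\M\setminus\{P\}$ and $\Psi_\M=0$ at $P$. We shall
extend $\Psi_\M$ to a function of $u$, or of $(u,\nu)$, and set
$\Psi=\Psi_\M+\chi(\rho)$. Here $R_1<\min z$, and $\chi$ is nonincreasing,
large at $R_1$, and zero for $\rho\ge\min z$. For large $R_2$, conditions
\eqref{bar} and \eqref{mon} hold.

Then $\M$ is a solution. Indeed, a graph touching from inside at $P$ has
$\ka\ge0$, while $\psi=0$ there. A graph touching from outside at $P$ has
nonpositive second fundamental form in the $y$-directions, so
$\ka\notin\Ga_2$. In (a) and (b), Theorem \ref{t1} shows that $\M$ is the only
solution.

\subsection*{Proof of (a)}
Let $S=x_1^2+b(y)$ and $U=\Upsilon(S)+S^2|y|^2$. If $q<2k-2$, take
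$\Upsilon=S^{(1+\alpha)/2}$ with $(q-k+2)/k<\alpha<\min\{\beta,1\}$, and put
$\epsilon=1$. If $q=2k-2$, take $\Upsilon=S\log\log(1/S)$ and put
$\epsilon=1/|\log S|$. Since $U(x_1,0)=\Upsilon(x_1^2)$, the function $U$ is
not $C^{1,\beta}$ in the first case and not $C^{1,1}$ in the second. We must
show that $\Psi_\M^{1/q}$ is Lipschitz.

Near the origin $\Upsilon'\ge1$, $\Upsilon''\le0$, and
$$
\Upsilon'+2S\Upsilon''\ge c\Upsilon',\qquad
S|\Upsilon''|+S^2|\Upsilon'''|\le C\epsilon\Upsilon' .
$$
Also $dS\otimes dS\le2S\,D^2S$, because $\sqrt S$ is convex. Hence $D^2U$ is
comparable to $\mathcal N=\Upsilon'D^2S+S^2|dy|^2$. The eigenvalues of $D^2b$
are at least $b$. One of them is at most $Cb|\log b|^{2.2}$, and the others are
at most $Cb|\log b|^{1.2}$. Therefore
\begin{equation}\label{Psi}
\Psi_\M\le C\,\Upsilon'^{\,k}(b+S^2)^{k-1}|\log S|^{1.2k-0.2}.
\end{equation}

We differentiate $D^2U$ once more. An $x_1$-derivative costs a factor
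$\epsilon S^{-1/2}$ in the first term of $U$. It costs $S^{-1/2}$ in the second
term, whose Hessian is bounded by $C(S^2|dy|^2+S\,D^2S)$. A $y$-derivative
costs only a power of $|\log S|$, because
$|D^jb|\le C_j(b+S^3)|\log S|^{2j}$. So for each coordinate derivative $\p$,
$$
\pm\p D^2U\le C\varrho\,D^2U,\qquad|\p\mathcal B|\le C\varrho,\qquad
\varrho=S^{-1/2}\Big(\epsilon+\frac{S^2}{b+S^2}\Big).
$$
The function $\sigma_k(\mathcal B\,D^2U)$ is monotone and homogeneous in each of
the two positive matrices. Hence
$|D\Psi_\M^{1/q}|\le C\varrho\,\Psi_\M^{1/q}$.

In the first case $k\alpha+k-2>q$, so \eqref{Psi} gives
$\Psi_\M^{1/q}\le CS^{1/2}$. In the second case $k\ge3$, so \eqref{Psi} gives
$\Psi_\M^{1/q}\le C(b+S^2)^{1/2}|\log S|^{0.9}$. In both cases
$\varrho\,\Psi_\M^{1/q}$ is bounded. \qed

\subsection*{Proof of (b)}
Let $a(p)=\exp(-1/(|p|-1))$ for $|p|>1$, and $a(p)=0$ otherwise. For a small
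$\delta>0$ put
$$
U^*(p,y)=a(p)(1-|y|^2)-b(y)(4-p^2),\qquad
U(x)=\max_{|p|\le1+\delta}\big(px_1-U^*(p,y)\big).
$$
With $m=a+b$ we have $U^*_{pp}\ge m$ and $-U^*_{yy}\ge mI$ for small $y$. All
derivatives of $U^*$ are $O(m^{1-\ep})$ for every $\ep>0$. The function $U$ is
convex, $0\le U(0,y)\le4b$, and $U(x_1,0)\ge|x_1|$. So $\M$ has a corner at
$P$. For $x\ne0$ the maximizing $p$ is determined by $x_1=U^*_p$, and
$$
D^2U=\frac{(dx_1-U^*_{py}\,dy)^2}{U^*_{pp}}-U^*_{yy}>0 .
$$

The points of $\M$ together with their supporting normals form a smooth compact
manifold $\mathcal L$. Near $P$ it is parametrized by $(p,y)$, through
$x_1=U^*_p$, $U=pU^*_p-U^*$ and $DU=(p,-U^*_y)$. On $\mathcal L$,
$$
\Psi_\M=\Pi_{k-1}/U^*_{pp}+\Pi_k,
$$
where $\Pi_j$ is a form of degree $j$ in $U^*_{yy}$ with smooth coefficients.
Thus $\Psi_\M\ge c_\ep m^{k-2+\ep}$, and all its derivatives are
$O(m^{k-2-\ep})$. As $k\ge3$, $\Psi_\M$ is tame on $\mathcal L$.

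The map $(u,\rho,\nu)\mapsto(u,\nu)$ is injective on $\mathcal L$. It is also an
immersion there, since $\ip{dX}\nu=0$ on $\mathcal L$ while $\ip V\nu>0$. Using
a tubular neighbourhood and a cutoff, we extend $\Psi_\M$ to a tame function of
$(u,\nu)$. \qed

\subsection*{Proof of (c) and (d)}
We construct two barriers that no Lipschitz radial graph can respect. Put
$r=|y|$. Let $p\ge6$ be even, let $\delta=\ep(w-4)_+^3$, and define
\begin{gather*}
\Xi=r^p-\lambda_0\delta^p\exp(-Nr^2/\delta^2)\qquad
(r\le\ep,\ \tfrac54\le w\le5),\\
\mathcal O=\{x_1\le\Xi\},\qquad
\mathcal K=\{2r^p+(w-3)^p\le x_1-x_1^2/\ep'\}.
\end{gather*}
The function $\Xi$ is homogeneous of degree $p$ in $(y,\delta)$. So it is $C^2$,
and its second derivatives involving $w$ are $O(\ep)(r+\delta)^{p-2}$. Once
$\ep$ is fixed, choose $\ep_1\ll\ep$ such that $\Xi(y,5)<-2\ep_1$ whenever
$\max|y_i|\le2\ep_1$. Then choose $\ep'$ so small that $|x|<\ep_1/2$ and
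$\coth\rho>2$ on the smooth convex body $\mathcal K$.

Let $\coth R_2=3/2$, and let $R_1\ll\ep_1$. We take
$\Psi=\Psi_1(x)\chi_1(\rho)+\chi_2(\rho)$, where $\Psi_1\ge0$ is supported in
$\{|x|<\ep_1\}$. The cutoffs are nonincreasing, $\chi_1=1$ for
$\coth\rho\ge2$, and $\chi_1(R_2)=0$. The function $\chi_2$ is large at $R_1$
and vanishes for $\rho\ge2R_1$. Then \eqref{bar} and \eqref{mon} hold. We shall
arrange that
\begin{equation}\label{barriers}
\ka\in\overline\Ga_k\ \mbox{ and }\ H_k\ge\psi\ \mbox{ on }\{x_1=\Xi\},\qquad
H_k\le\psi\ \mbox{ on }\p\mathcal K .
\end{equation}

Suppose that a Lipschitz solution bounds the closed region $D$. A $C^2$
hypersurface touching $\p D$ from one side is a radial graph near the point of
contact. By \eqref{dil} and \eqref{mon}, therefore, no dilate $\Phi_c$, $c>0$,
of a hypersurface with $\ka\in\overline\Ga_k$ and $H_k\ge\psi$ touches $\p D$
from outside. Similarly, no $\Phi_{-c}\p\mathcal K$ touches it from inside. We
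use this three times.

First, sliding $\mathcal K$ outward from a neighbourhood of $o$ gives
$\mathcal K\subset D$. So $\coth z\le3$ at $x=0$.

Second, the totally geodesic half-spaces
$\{\pm X_i\le\ep_1X_{n+1}+\ep_1X_0/5\}$, $1\le i\le n$, contain $o$ and the
support of $\psi$. Sliding shows that they contain $D$. Thus
$\max|x_i|\le2\ep_1$ on $D\cap\{w\le5\}$.

Third, $\Phi_{-c}D$ misses $\mathcal O$ for large $c$. By the second step and
the choice of $\ep_1$, a first contact with $c>0$ could occur only at an
interior point of the graph $\{x_1=\Xi\}$, which is impossible. Since
$\mathcal O$ contains the point $x=0$, $w=4$, we get $\coth z\ge4$ at $x=0$.
This contradicts the first step.

It remains to arrange \eqref{barriers}. Let $\chi_0(x)\le1$ be a cutoff
supported in $\{|x|<\ep_1\}$ and equal to $1$ on $\mathcal K$.

For (c), choose $p$ with $k(1-2/p)\ge q$, take $N=1$, and take $\lambda_0>0$ so
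small that $D_y^2\Xi\ge c(r+\delta)^{p-2}I$. As $k\le n-1$, the graph of $\Xi$
has $\ka\in\overline\Ga_k$ for small $\ep$. Put
$\Psi_1=A\,(x_1-r^p)_+^q\chi_0$, which vanishes on this graph. On
$\p\mathcal K$ we have $|\ka|\le Cx_1^{1-2/p}$ and $x_1-r^p\ge x_1/2$. So
\eqref{barriers} holds for large $A$, and $\psi^{1/q}$ is Lipschitz.

For (d), take $p=6$, $\lambda_0=1$ and
$$
\Psi_1=A\,r^{4k-12}(x_1-r^6)^2\chi_0+\Psi_2 .
$$
Near its point with $x_1=0$, the boundary $\p\mathcal K$ is a convex graph whose
Hessian is at most twice that of $2r^6+(w-3)^6$. There
$$
H_k\sinh^k\rho\le C_kr^{4k-4}\big(r^4+(w-3)^4\big)\le A\,r^{4k-12}(x_1-r^6)^2,
$$
with $A$ depending only on $k$. A large smooth function $\Psi_2\ge0$, supported
in $\{x_1>r^6,\ |x|<\ep_1\}$, takes care of the rest of $\p\mathcal K$.

On the graph of $\Xi$, put $\sigma=Nr^2/\delta^2$. Then
$\Psi\le A\,r^{4k-12}\delta^{12}e^{-2\sigma}$. The matrix $D^2_y\Xi$ has the
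eigenvalue
$$
\lambda=6r^4+2N\delta^4e^{-\sigma}\ge c_N(r+\delta)^4
$$
with multiplicity $n-2$, and one more eigenvalue of modulus at most
$C_N\lambda$. For $n$ large in terms of $k$ and $N$, and then $\ep$ small, we
get $\ka\in\overline\Ga_k$ and $H_k\sinh^k\rho\ge\lambda^k/2$. Finally
$$
\lambda^k\ge r^{4k-12}\lambda^3\ge
4r^{4k-12}\delta^{12}e^{-2\sigma}\big(6\sigma^2+2N^3e^{-\sigma}\big),
$$
and the last bracket exceeds $A$ for all $\sigma\ge0$ once $N=N(k)$ is large.
This gives \eqref{barriers} with a smooth $\psi$. \qed

\end{document}
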